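\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\newcommand{\ot}{\otimes}
\newcommand{\ld}{\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\begin{document}

\begin{abstract}
Shepler and Witherspoon determined when a deformation of both the group
action and the commutator relations of a skew group algebra has the
Poincar\'e-Birkhoff-Witt property. We give a short, self-contained proof
of their theorem, valid in every characteristic. The group acts on a free
module over the tensor algebra, and an induction on degree shows that an
explicit complement to the ordered monomials is a submodule. No rewriting
system or homological algebra is needed. We also give brief proofs of the
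homological form of the theorem and of the conversion from Lusztig's
presentation to Drinfeld's in the nonmodular setting.
\end{abstract}

\title[A short proof of a PBW theorem]
{A short proof of the PBW theorem for deformations of skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finite group acting on a polynomial ring gives a skew group algebra with
two families of relations, and either family may be deformed.
Lusztig~\cite{Lusztig} changed the rule for moving a group element past a
variable, while Drinfeld~\cite{Drinfeld} changed the rule for commuting two
variables. Ram and Shepler~\cite{RS} converted the first construction into
the second for Coxeter groups over the complex numbers. Shepler and
Witherspoon~\cite{SW} allowed both changes at once, over any field, and
found five conditions on the parameters that together are equivalent to the
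Poincar\'e-Birkhoff-Witt (PBW) property. This criterion,
\cite[Theorem~3.1]{SW}, underlies the other main results of their article.
Our purpose is to give a simpler proof of it.

Earlier proofs rest on one of two general theories. The argument
in~\cite{SW} invokes Bergman's Diamond Lemma~\cite{Bergman} and omits the
overlap calculations because of their length. Khare~\cite{Khare} applies the
same lemma to a wider class of algebras, writing out one family of overlaps
and leaving the two longer ones to the reader. The homological proofs
in~\cite{SW2,SW3} treat all Koszul algebras, in characteristic other
than~$2$. They follow Braverman and Gaitsgory~\cite{BG} and require a
twisted product resolution, chain maps to and from the bar resolution, and
obstruction theory. See also Positselski~\cite{Positselski} for a general
PBW theorem over noncommutative base rings.

The work closest to ours is that of Griffeth~\cite[Theorem~2.1]{Griffeth},
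who treats an undeformed group action. He defines operators for the vectors
and the group elements by a simultaneous recursion on ordered monomials.
One must then verify all the relations, a lengthy calculation that is
omitted there. We instead let the group act on \emph{all} words. The
recursion defining the action then involves no reordering, and the group
law takes one line to check. The group enters the rest of the argument only
through the fact that it preserves a certain subspace. Our recursion is
Griffeth's with one added term. The use of the Jacobi identity to move the
smallest of three letters comes from the classical proof for Lie algebras
(see~\cite[\S17.4]{Humphreys}), and the use of relations with distinct
leading words is familiar from Gr\"obner bases. None of these works is
needed to read the proof.

We define the algebras in Section~\ref{sec:algebras} and prove the
criterion, Theorem~\ref{thm:main}, in Section~\ref{sec:PBW}. In
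Section~\ref{sec:nonmodular}, we recover the isomorphism
of~\cite[Theorem~4.1]{SW} by averaging conjugates of the generators. In
Section~\ref{sec:homological}, we obtain the homological
criterion~\cite[Theorem~8.3]{SW} and explain how it must be read in
characteristic~$2$.

We work over a field $k$ of any characteristic and write $\ot$ for
$\ot_k$. Algebras and modules are unital. In an algebra, $[a,b]=ab-ba$.
The symbol $\cyc$ denotes a sum over the three cyclic permutations of
$u,v,w$.

\section{Filtered deformations of skew group algebras}\label{sec:algebras}

Let a finite group $G$ act linearly on a vector space $V$ with basis
$v_1,\ldots,v_m$, and write ${}^gv$ for the image of $v$ under $g$.
Fix bilinear maps
$$
\ld:kG\times V\rightarrow kG\qquad\text{and}\qquad
\kappa:V\times V\rightarrow kG,
$$
with $\kappa$ alternating. Their coefficients are defined by
$\ld=\sum_h\ld_h\,h$ and $\kappa=\sum_h\kappa_h\,h$, with $h$ running
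over $G$.

We impose the two families of relations one at a time. Let $B$ be the
algebra generated by the vector space $V$ and the algebra $kG$, whose
identity is that of $B$, subject to
\begin{equation}\label{cross}
gv={}^gv\,g+\ld(g,v)\qquad\text{for } g\in G,\ v\in V.
\end{equation}
Let $R\subset B$ be the span of the elements
$$
r(u,v)=uv-vu-\kappa(u,v)\qquad\text{for } u,v\in V,
$$
and set $\cH_{\ld,\kappa}=B/(R)$. Note that $r$ is bilinear and
alternating. The algebra $\cH_{0,0}$ is the {\bf skew group algebra}
$S(V)\#G$.

Filter $\cH_{\ld,\kappa}$ by placing $G$ in degree $0$ and $V$ in
degree~$1$. It has the {\bf PBW property} if
$\gr\cH_{\ld,\kappa}\cong S(V)\#G$ as graded algebras. We call
$v_{i_1}\cdots v_{i_n}g$ a {\bf monomial} of degree $n$ with {\bf letters}
$v_{i_1},\ldots,v_{i_n}$, and we call it {\bf ordered} if
$i_1\leq\cdots\leq i_n$. The relations give a surjection
$S(V)\#G\rightarrow\gr\cH_{\ld,\kappa}$, so the ordered monomials of degree
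at most $n$ span the $n$-th filtered piece of $\cH_{\ld,\kappa}$. Comparing
dimensions, we see that the PBW property holds exactly when the ordered
monomials are linearly independent in $\cH_{\ld,\kappa}$.

\section{Poincar\'e-Birkhoff-Witt conditions}\label{sec:PBW}

We now state and prove~\cite[Theorem~3.1]{SW}.

\begin{thm}\label{thm:main}
Over any field $k$, the algebra $\cH_{\ld,\kappa}$ has the PBW property if
and only if, for all $g,h$ in $G$ and $u,v,w$ in $V$,
\begin{enumerate}
\item $\ld(gh,v)=\ld(g,{}^hv)\,h+g\,\ld(h,v)$,
\smallskip
\item $\kappa({}^gu,{}^gv)\,g-g\,\kappa(u,v)
 =\ld(\ld(g,v),u)-\ld(\ld(g,u),v)$,
\smallskip
\item $\ld_h(g,v)({}^hu-{}^gu)=\ld_h(g,u)({}^hv-{}^gv)$,
\smallskip
\item $\cyc\kappa_g(u,v)({}^gw-w)=0$,
\smallskip
\item $\cyc\ld(\kappa(u,v),w)=0$.
\end{enumerate}
Here $(1)$, $(2)$, $(5)$ are equations in $kG$, and $(3)$, $(4)$ are
equations in $V$.
\end{thm}

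Let $C_1,C_2,C_5\in kG$ be the left side minus the right side of (1), (2),
(5), respectively. Collect (3) and (4) into the following elements of
$V\ot kG$:
$$
\begin{aligned}
C_3&=\sum_{h\in G}\big(\ld_h(g,v)({}^hu-{}^gu)
      -\ld_h(g,u)({}^hv-{}^gv)\big)\,h,\\
C_4&=\sum_{g\in G}\cyc\kappa_g(u,v)({}^gw-w)\,g .
\end{aligned}
$$
The five conditions say that $C_1,\ldots,C_5$ vanish for all arguments.

\begin{proof}
\emph{Step 1: Three identities.}
Expanding $(gh)v=g(hv)$ by~\eqref{cross} gives $C_1=0$ in $B$.
Applying~\eqref{cross} to $guv$ gives
$$
guv={}^gu\,{}^gv\,g
 +\sum_{h}\big(\ld_h(g,v)\,{}^gu+\ld_h(g,u)\,{}^hv\big)h
 +\ld(\ld(g,u),v).
$$
Subtract the same equation with $u$ and $v$ exchanged to obtain
\begin{equation}\label{equivariance}
g\,r(u,v)-r({}^gu,{}^gv)\,g=C_2-C_3\qquad\text{in } B.
\end{equation}
The Jacobi identity $\cyc[w,[u,v]]=0$ and~\eqref{cross} give
\begin{equation}\label{jacobi}
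\cyc[w,r(u,v)]=\cyc[\kappa(u,v),w]=C_4+C_5\qquad\text{in } B.
\end{equation}
Thus $C_1$, $C_2-C_3$, and $C_4+C_5$ vanish in $\cH_{\ld,\kappa}$. If the
PBW property holds, then $kG\oplus(V\ot kG)$ embeds in $\cH_{\ld,\kappa}$,
and (1)--(5) follow.

From now on assume (1)--(5), so that the right sides
of~\eqref{equivariance} and~\eqref{jacobi} are zero.

\medskip
\emph{Step 2: A $B$-module.}
Let $M=T(V)\ot kG$, where $T(V)$ is the tensor algebra. It has a basis of
all monomials, ordered or not. Let $M_n$ be the span of those of degree at
most $n$. Let $V$ act by left multiplication. Let $g\in G$ act by left
multiplication on $M_0=kG$, and in higher degrees by the recursion
$$
g(vy)={}^gv\,(gy)+\ld(g,v)\,y\qquad\text{for } v\in V,\ y\in M.
$$
This is well defined because $M=kG\oplus(V\ot M)$ and the right side is
bilinear in $v$ and $y$. Each $g$ preserves each $M_n$. Condition~(1) with
$g=h=1$ gives $\ld(1,v)=0$, so $1$ acts as the identity. If the group law
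holds on $M_{n-1}$, then for $y$ in $M_{n-1}$, Condition~(1) gives
$$
g\big(h(vy)\big)
={}^{gh}v\,\big((gh)y\big)+\big(\ld(g,{}^hv)h+g\ld(h,v)\big)y
=(gh)(vy).
$$
Hence $G$ acts on $M$, and $M$ is a $B$-module.

\medskip
\emph{Step 3: A complement to the ordered monomials.}
A monomial that is not ordered can be written uniquely as $x\,v_jv_i\,y$,
where $x$ is a word in $v_1,\ldots,v_m$, the monomial $v_iy$ is ordered,
and $j>i$. Associate to it the element
\begin{equation}\label{generator}
x\,r(v_j,v_i)\,y=x\,v_jv_i\,y-x\,v_iv_j\,y-x\,\kappa(v_j,v_i)\,y
\end{equation}
of $M$. On the right, the second term has fewer inversions than the first,
and the third has lower degree. By triangularity, these elements together
with the ordered monomials form a basis of $M$. So if $J$ is their span,
the ordered monomials give a basis of $M/J$.

Let $J_n\subset J$ be the span of the elements~\eqref{generator} that come
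from monomials of degree at most $n$. Since $x$ is arbitrary,
$VJ_{n-1}\subset J_n$.

\medskip
\emph{Step 4: The complement is a submodule.}
We prove by induction on $n$ that
\begin{equation}\label{claim}
RM_{n-2}\subset J_n\qquad\text{and}\qquad GJ_n\subset J_n .
\end{equation}
For $n<2$ all these spaces are zero. Let $n\geq2$, and write $\equiv$ for
congruence modulo $J_n$. The induction hypothesis gives
$$
RM_{n-3}\subset J_{n-1}\subset J_n
\qquad\text{and}\qquad
RJ_{n-2}\subset VVJ_{n-2}+kG\,J_{n-2}\subset J_n .
$$
This has two consequences.

\smallskip
(a) \emph{For a monomial $y$ of degree $n-2$, the class of $r(u,v)\,y$
modulo $J_n$ does not depend on the order of the letters of $y$.}
Indeed, exchanging two adjacent letters changes $y$ by an element
$x\,r(v_p,v_q)\,z+x\,\kappa(v_p,v_q)\,z$. By induction, this lies in
$J_{n-2}+M_{n-4}$, which $R$ maps into $J_n$.

\smallskip
(b) \emph{For $z$ in $M_{n-3}$, we have $\cyc r(u,v)\,wz\equiv0$.}
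Indeed, by~\eqref{jacobi} this sum equals $\cyc w\,r(u,v)\,z$, which lies
in $VJ_{n-1}$.

\smallskip
For the first inclusion in~\eqref{claim}, it remains to show that
$r(v_j,v_i)\,y\equiv0$ when $j>i$ and $y$ is a monomial of degree $n-2$.
By (a), we may assume $y$ is ordered. If no letter of $y$ has index less
than $i$, then $r(v_j,v_i)\,y$ is one of the elements~\eqref{generator}.
Otherwise $y=v_lz$ with $l<i$, and (b) gives
$$
r(v_j,v_i)\,v_lz\equiv r(v_j,v_l)\,v_iz-r(v_i,v_l)\,v_jz .
$$
No letter of $v_iz$ or $v_jz$ has index less than $l$, so both terms on the
right lie in $J_n$ by the previous case.

For the second inclusion, note that $J_n$ is spanned by elements $vz$ with
$z\in J_{n-1}$ and elements $r(u,v)\,y$ with $y\in M_{n-2}$.
By~\eqref{cross} and~\eqref{equivariance},
$$
g(vz)={}^gv\,(gz)+\ld(g,v)\,z
\qquad\text{and}\qquad
g\,r(u,v)\,y=r({}^gu,{}^gv)\,(gy).
$$
The first lies in $VJ_{n-1}+J_{n-1}$ and the second in $RM_{n-2}$, so both
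lie in $J_n$. This proves~\eqref{claim}.

Thus $J$ is a $B$-submodule containing $RM$, and $M/J$ is an
$\cH_{\ld,\kappa}$-module. The ordered monomials of $\cH_{\ld,\kappa}$ send
the class of $1\ot1$ to the basis of $M/J$ found in Step~3. They are
therefore linearly independent.
\end{proof}

\begin{remark}
The proof uses neither division nor finiteness. It applies to any group
acting on a free module $V$ with a totally ordered basis, over any
commutative ring $k$, provided the PBW property is taken to mean that the
ordered monomials form a basis.
\end{remark}

\section{Nonmodular setting and averaging}\label{sec:nonmodular}

When $|G|$ is invertible, the deformation of the group action can be
removed by a change of generators. The case $\kappa=0$ of the next theorem
is~\cite[Theorem~4.1]{SW}, and the general case appears in~\cite{SW2,KS}.
We use the same change of generators as~\cite{SW}. Writing it as an average
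of conjugates avoids all calculation with the five conditions.

\begin{thm}\label{thm:nonmodular}
Suppose $|G|$ is invertible in $k$ and $\cH_{\ld,\kappa}$ has the PBW
property. Then $\cH_{\ld,\kappa}$ is isomorphic, as a filtered algebra, to
an algebra $\cH_{0,\kappa'}$ with the PBW property.
\end{thm}

\begin{proof}
We compute in $\cH_{\ld,\kappa}$, which contains $kG$. For $g$ in $G$, set
$$
s_g(v)=g\,({}^{g^{-1}}v)\,g^{-1}=v+\gamma_g(v),\qquad\text{where }
\gamma_g(v)=\ld(g,{}^{g^{-1}}v)\,g^{-1}\in kG .
$$
Let $s$ be the average of the maps $s_g$. Since
$h\,s_g(v)\,h^{-1}=s_{hg}({}^hv)$, we have $h\,s(v)=s({}^hv)\,h$ for all
$h$ in $G$.

For any linear map $\gamma:V\rightarrow kG$,
$$
[u+\gamma(u),\,v+\gamma(v)]\equiv[u,\gamma(v)]+[\gamma(u),v]
\pmod{kG},
$$
and the right side is linear in $\gamma$. For $\gamma=\gamma_g$, the left
side is $g\,\kappa({}^{g^{-1}}u,{}^{g^{-1}}v)\,g^{-1}$, which lies in $kG$.
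Averaging over $g$ shows that $\kappa'(u,v)=[s(u),s(v)]$ lies in $kG$.

Hence $v\mapsto s(v)$ and $g\mapsto g$ define a filtered homomorphism
$\cH_{0,\kappa'}\rightarrow\cH_{\ld,\kappa}$. It sends each ordered monomial
to itself plus terms of lower degree. On each filtered piece it therefore
takes the spanning set of ordered monomials to a basis. So those monomials
are linearly independent, and the map is bijective on each filtered piece.
\end{proof}

\section{Homological form of the PBW conditions}\label{sec:homological}

We finish by identifying $C_1,\ldots,C_5$ with the cochains that appear
in~\cite[Theorem~8.3]{SW}. We first recall the definitions needed to state
that theorem; see~\cite[Sections~7 and~8]{SW}.

Let $A=S(V)\#G$. The resolution used there, adapted from~\cite{GGV}, has
terms $A\ot Y_n\ot A$, where
$$
Y_n=\bigoplus_{i+j=n}(kG)^{\ot i}\ot\Wedge^jV .
$$
An $n$-cochain is a linear map $Y_n\rightarrow A$. We regard $\ld$ as a
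$2$-cochain supported on $kG\ot V$ and $\kappa$ as one supported on
$\Wedge^2V$. For a $2$-cochain $f$ that vanishes on $kG\ot kG$, the
differential $d^*f$ vanishes on $(kG)^{\ot3}$ and is otherwise given, with
products taken in $A$, by
$$
\begin{aligned}
d^*f(g,h;v)&=g\,f(h;v)-f(gh;v)+f(g;{}^hv)\,h,\\
d^*f(g;u\wedge v)&=g\,f(u\wedge v)-f({}^gu\wedge{}^gv)\,g\\
 &\quad-{}^gu\,f(g;v)+f(g;v)\,u+{}^gv\,f(g;u)-f(g;u)\,v,\\
d^*f(u\wedge v\wedge w)&=\cyc\,[w,f(u\wedge v)].
\end{aligned}
$$
The comparison map $\phi:Y_n\rightarrow A^{\ot n}$ to the bar resolution is
given in degree $2$ by
$$
\phi(g,h)=g\ot h,\qquad \phi(g;v)=g\ot v-{}^gv\ot g,\qquad
\phi(u\wedge v)=u\ot v-v\ot u .
$$
In degree $3$ we record each value in two ways, which agree upon expansion:
$$
\begin{aligned}
\phi(g,h,l)&=\phi(g,h)\ot l=g\ot\phi(h,l),\\
\phi(g,h;v)&=\phi(g,h)\ot v-\phi(g;{}^hv)\ot h\\
 &=g\ot\phi(h;v)+{}^{gh}v\ot\phi(g,h),\\
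\phi(g;u\wedge v)&=\phi(g;u)\ot v-\phi(g;v)\ot u
    +\phi({}^gu\wedge{}^gv)\ot g\\
 &=g\ot\phi(u\wedge v)-{}^gu\ot\phi(g;v)+{}^gv\ot\phi(g;u),\\
\phi(u\wedge v\wedge w)&=\cyc\phi(u\wedge v)\ot w=\cyc w\ot\phi(u\wedge v).
\end{aligned}
$$

For $f\in\{\ld,\kappa\}$, let $\tilde f:A\ot A\rightarrow A$ be any linear
map with $\tilde f\phi=f$ and $\tilde f(V\ot kG)=0$. Such maps exist because
$\phi$ embeds $Y_2$ in a complement to $V\ot kG$. The lifts $\psi_2^*(f)$
used in~\cite{SW} have these two properties by their definition, and we
need nothing else about them. The {\bf circle product} and the
{\bf Gerstenhaber bracket} of $f,f'\in\{\ld,\kappa\}$ are the $3$-cochains
$$
f\circ f'=\tilde f\,(\tilde f'\ot1-1\ot\tilde f')\,\phi
\qquad\text{and}\qquad [f,f']=f\circ f'+f'\circ f .
$$

\begin{thm}\label{thm:homological}
Over any field $k$, the algebra $\cH_{\ld,\kappa}$ has the PBW property if
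and only if
$$
d^*\ld=0,\qquad \ld\circ\ld=d^*\kappa,\qquad\text{and}\qquad
[\ld,\kappa]=0
$$
as cochains. If the characteristic of $k$ is not $2$, the middle condition
is equivalent to $[\ld,\ld]=2\,d^*\kappa$.
\end{thm}

\begin{proof}
Put $U=kG\oplus V$. Both $\tilde\ld$ and $\tilde\kappa$ vanish on
$U\ot kG$. On $kG\ot V$, we have $\tilde\ld=\ld$ and $\tilde\kappa=0$.
The second expression for each value of $\phi$ shows that
$(1\ot\tilde f')\phi$ takes values in $U\ot kG$, so this term contributes
nothing to $f\circ f'$. The first expression shows that
$(\tilde f'\ot1)\phi$ takes values in $kG\ot U$. Hence $\kappa\circ f'=0$,
and the only values of $\ld\circ f'$ that can be nonzero are
$$
\begin{aligned}
(\ld\circ f')(g;u\wedge v)&=\ld(f'(g;u),v)-\ld(f'(g;v),u),\\
(\ld\circ f')(u\wedge v\wedge w)&=\cyc\ld(f'(u\wedge v),w).
\end{aligned}
$$
Substituting $\ld$ and $\kappa$ here and in the formulas for $d^*$ gives
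the following table of values.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &(g,h,l)&(g,h;v)&(g;u\wedge v)&u\wedge v\wedge w\\ \hline
d^*\ld&0&-C_1&C_3&0\\
\ld\circ\ld-d^*\kappa&0&0&C_2&C_4\\
{[\ld,\kappa]}&0&0&0&C_5
\end{array}
$$
The first assertion now follows from Theorem~\ref{thm:main}. The second
holds because $[\ld,\ld]=2\,\ld\circ\ld$.
\end{proof}

\begin{remark}
The middle condition is written $[\ld,\ld]=2\,d^*\kappa$ in the December
2013 version of~\cite{SW}. In characteristic $2$ that equation reads $0=0$,
and it must be replaced by $\ld\circ\ld=d^*\kappa$, which is what the
calculation in~\cite{SW} actually tests. For example, let $k$ have
characteristic $2$, and let $G=\langle g\rangle$ of order $2$ act on $k^3$
by fixing $v_1,v_2$ and sending $v_3$ to $v_3+v_1$. Take $\ld=0$,
$\kappa(v_1,v_2)=g$, and $\kappa(V,v_3)=0$. Then $d^*\ld$, $[\ld,\ld]$,
$2\,d^*\kappa$, and $[\ld,\kappa]$ all vanish. But $C_4=v_1g\neq0$ at
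$(v_1,v_2,v_3)$, so the PBW property fails.
\end{remark}

\end{document}
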